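\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary uniformization of tongues]{An elementary uniformization of tongues in the Double Standard Map family}
\author{Claude}
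\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee, Bhattacharyya and Mukherjee proved that the multiplier and the critical angle identify the interior of each tongue of the Double Standard Map family with a slit disk. We give an elementary proof, in which Cauchy's formula and dominated convergence take the place of quasiconformal deformation. Connectedness of tongues, an input to the earlier proof, comes out as a consequence. The accompanying real-analytic family of quasiconformal conjugacies is obtained from the $\lambda$-lemma, so the Measurable Riemann Mapping Theorem is never used.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Misiurewicz and Rodrigues \cite{MR} replaced the rigid rotation in Arnol'd's standard family by angle doubling, and so obtained the \emph{Double Standard Maps} (\emph{DSM})
\[
f_{a,b}(x)=2x+a+\frac{b}{\pi}\sin(2\pi x) \mod 1,\qquad p=(a,b)\in\cP:=\R/\Z\times[0,1].
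\]
Let $\cH\subset\cP$ be the set of parameters with an attracting cycle on $\R/\Z$. The combinatorics of this cycle divides $\cH$ into \emph{tongues} (see Definition~\ref{tongue_def}), and Dezotti \cite{D} showed that these are the connected components of $\cH$. In the coordinate $w=e^{2\pi i x}$, the maps extend to the \emph{complexified DSM family}
\[
g_{a,b}:\C^*\to\C^*,\qquad g_{a,b}(w)=e^{2\pi i a}w^2\exp\left(bw-\frac{b}{w}\right).
\]

\subsection*{Uniformization of tongues}
Let $T$ be a tongue and $\Int T=T\cap\{b<1\}$. For a map in $\Int T$, write $\lambda$ for the multiplier of the attracting cycle, $\kappa$ for its linearizing map, and $c_1,c_2$ for the critical points outside and inside the unit circle. The purpose of this note is to give a simpler proof of the main theorem of Banerjee, Bhattacharyya and Mukherjee.

\begin{thmx}[\cite{BBM}]\label{main_thm}
Let $T$ be a tongue.
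\begin{enumerate}[leftmargin=8mm]
\item The map $\Xi=\lambda\,\kappa(c_1)/\kappa(c_2)$ is a real-analytic diffeomorphism from $\Int T$ onto $\D\setminus[0,1)$. Hence $\Int T$ is simply connected.
\item Given $p_0\in\Int T$, there are quasiconformal homeomorphisms $\Phi_p$ of $\widehat{\C}$, $p\in\Int T$, conjugating $g_{p_0}$ to $g_p$, such that $p\mapsto\Phi_p(w)$ is real-analytic for every $w$.
\end{enumerate}
\end{thmx}
\noindent (The two parts are Theorems~\ref{unif_thm} and~\ref{conj_thm}.)
\smallskip

The main point is that $\Xi$ has no critical points. A direction in which $\Xi$ is stationary produces a holomorphic vector field near the critical orbits. We cut this field off inside the attracting basin and pull it back repeatedly. The pullbacks do not change near the cycle, while their $\dbar$-derivatives are uniformly bounded and tend to zero at every point. Cauchy's formula then forces the direction to be zero. Compactness of $\cP$ makes $\Xi$ a covering, and there is one sheet because all sheets accumulate at the same parameter. Apart from basic complex analysis and covering spaces, this uses only Koenigs' linearization theorem.

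The pullback step is a smooth version of the infinitesimal pullback argument of Avila, Lyubich and de Melo \cite[\S 6]{ALM} (see also \cite{Lyu}). Combining properness with local invertibility is the classical scheme for hyperbolic components \cite{DH}, and the use of the superattracting parameter to prove connectedness is Dezotti's idea.

\subsection*{Analytic motion of the dynamical plane}
Quasiconformal maps enter only in the second part of Theorem~\ref{main_thm}. There we follow the method of Ma\~n\'e, Sad and Sullivan \cite{MSS}: a dense subset of the plane is moved by the implicit function theorem, and the $\lambda$-lemma extends the motion.
\smallskip

Other transversality arguments rely on quadratic differentials or on lifts of holomorphic motions; see \cite{BBCE} for tips of tongues, and \cite{Lev,LSS} for multipliers. Simple connectedness of tongues in a related family of Blaschke products is proved in \cite{CFG}.

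\section{Background on the DSM family}\label{background_sec}

We work with the entire functions
\[
F(z)=F_p(z)=2z+a+\frac{b}{\pi}\sin(2\pi z),
\]
which satisfy $F(z+1)=F(z)+2$. The induced map $f$ of $\C/\Z$ is conjugate to $g_p$ by $z\mapsto e^{2\pi i z}$. Throughout, a \emph{periodic function} has period $1$, and $D_r=\{|w|<r\}$.

\subsection{Basic properties}
Let $a\in\R$ and $0<b\leq 1$. Then $F$ is strictly increasing on $\R$. Its critical points are the integer translates of
\[
c_1=\tfrac12-it,\qquad c_2=\tfrac12+it,\qquad\text{where } t\geq0,\ \cosh(2\pi t)=1/b.
\]
If $b<1$, they are simple, and the critical values are not real, since
\begin{equation}\label{crit_value_eqn}
\pi\im F(c_2)=-\pi\im F(c_1)=2\pi t-\tanh(2\pi t)>0.
\end{equation}
The first lemma allows complex parameters, which are needed in Section~\ref{conj_sec}.

\begin{lem}\label{square_lem}
Let $a,b\in\C$ with $\re b>0$.
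\begin{enumerate}[leftmargin=8mm]
\item As the integer $m$ tends to $\infty$, so does the minimum of $|F|$ on the boundary of the square $\{|\re z|,|\im z|\leq m\}$, locally uniformly in $(a,b)$.
\item Let $\Delta$ be a bounded simply connected domain, and $V$ a component of $F^{-1}(\Delta)$ without critical points. Then $F:V\to\Delta$ is biholomorphic.
\end{enumerate}
\end{lem}
\begin{proof}
On the horizontal sides, $|\sin(2\pi z)|\geq\sinh(2\pi m)$. On the vertical sides,
\[
F(\pm m+iy)-a=\pm2m+i\left(2y+\frac b\pi\sinh(2\pi y)\right).
\]
The imaginary part has modulus at least $2|y|$, so a bound on $|F|$ bounds first $y$ and then $m$. This proves (1). It follows that $V$ is bounded. Thus $F:V\to\Delta$ is a proper local homeomorphism, hence a covering, and (2) follows.
\end{proof}

Now let $p\in\cH$, and consider an attracting cycle on $\R/\Z$ of period $q$ and multiplier $\lambda\in[0,1)$. Since $F'\geq 2-2b$ on $\R$, we have $b>1/2$. Moreover, $\lambda=0$ exactly when $b=1$ and the cycle contains $1/2$. Let $O\subset\R$ be the full preimage of the cycle, and let
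\[
B=\{z\in\C:\dist(F^{\circ n}(z),O)\to0\}
\]
be the lifted basin of attraction.

Suppose that $\lambda>0$, and set $\rho=\lambda^{1/q}$. By Koenigs' theorem \cite[Theorem~8.2, Remark~8.3]{M}, at a point $x$ of the cycle there is a unique holomorphic germ $\kappa$ with $\kappa(x)=0$, $\kappa'(x)=1$ and $\kappa\circ f^{\circ q}=\lambda\kappa$, and this germ depends holomorphically on parameters. Put $\kappa(z)=\rho^{-n}\kappa(f^{\circ n}(z))$ whenever $f^{\circ n}(z)$ is close to $x$; any two such $n$ differ by a multiple of $q$. This defines a periodic holomorphic function on $B$, with a simple zero at each point of $O$, such that
\begin{equation}\label{koenigs_eqn}
\kappa\circ F=\rho\,\kappa,\qquad \kappa(\overline z)=\overline{\kappa(z)}.
\end{equation}
By the chain rule,
\begin{equation}\label{precrit_eqn}
\kappa'(z)=0\iff F^{\circ n}(z)\text{ is a critical point of $F$ for some }n\geq0.
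\end{equation}
We are free to multiply $\kappa$ by a non-zero real number. For $x\in O$, let $\psi_x$ be the local inverse of $\kappa$ with $\psi_x(0)=x$. It has real Taylor coefficients, and
\begin{equation}\label{psi_eqn}
\psi_{x+1}=\psi_x+1,\qquad F(\psi_x(w))=\psi_{F(x)}(\rho w).
\end{equation}

The next lemma is Fatou's classical argument (cf. \cite[Lemma~8.5]{M}, and \cite{D} for this family). We include it because it also locates $\kappa(c_1)$.

\begin{lem}\label{fatou_lem}
The points $c_1,c_2$ lie in the same component of $B$ as some $x\in O$. If $\lambda>0$, then $\kappa(c_1)\neq0$. If $b<1$, then $\kappa(c_1)\notin\R$.
\end{lem}
\begin{proof}
If $\lambda=0$, then $c_1=c_2=1/2\in O$. Let $\lambda>0$, and let $R$ be the least radius of convergence of the $\psi_x$. By \eqref{psi_eqn}, $\psi_x(D_R)\subset B$, so $\kappa\circ\psi_x=\mathrm{id}$ on $D_R$ and $\psi_x$ is injective. Thus $R<\infty$, for otherwise every $\psi_x$, and hence $F$, would be affine.

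Fix $R<r<R/\rho$, and let $V_x\subset B$ be the component of $F^{-1}(\psi_{F(x)}(D_{\rho r}))$ containing $x$. If no $V_x$ contained a critical point, then Lemma~\ref{square_lem}(2) and \eqref{psi_eqn} would extend every $\psi_x$ to $D_r$, contrary to the choice of $R$. Since $V_{x+1}=V_x+1$ and $V_x$ is symmetric about $\R$, some $V_x$ contains both $c_1$ and $c_2$. For this $x$,
\[
F(c_1)=\psi_{F(x)}(\rho\,\kappa(c_1)).
\]
If $b<1$, the left side is not real by \eqref{crit_value_eqn}, so neither is $\kappa(c_1)$. If $b=1$, then $\kappa(c_1)=0$ would give $F(1/2)=F(x)$, hence $x=1/2$ and $\lambda=0$.
\end{proof}

In particular, there is only one attracting cycle on the circle. Its \emph{distinguished point} is $x=\lim f^{\circ qn}(c_1)$. Write
\[
F^{\circ q}(x)=x+k,\qquad k\in\Z.
\]
Adding $1$ to the lift of $x$ or of $a$ adds $2^q-1$ to $k$, so $k$ is well defined modulo $2^q-1$.

\begin{defn}\label{tongue_def}
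The \emph{type} of $p\in\cH$ is $k/(2^q-1)\in\R/\Z$. A \emph{tongue} is a class of parameters in $\cH$ having the same period and the same type.
\end{defn}

This agrees with \cite{D,BBM}, where the type is the image of $x$ under the degree one semi-conjugacy to the doubling map. Indeed, that semi-conjugacy lifts to $\varphi=\lim 2^{-n}F^{\circ n}$, and $\varphi(x)+k=\varphi(F^{\circ q}(x))=2^q\varphi(x)$.

The attracting cycle, the convergence $f^{\circ qn}(c_1)\to x$, and the integers $q,k$ all persist under small changes of $p$. Therefore $\cH$ is open in $\cP$, the multiplier is continuous on $\cH$, and \emph{every tongue is both open and closed in $\cH$}.

\subsection{The earlier proof by deformation}
For comparison, the proof of Theorem~\ref{main_thm} in \cite{BBM} has the following steps.
\begin{enumerate}[leftmargin=8mm]
\item The Beltrami coefficients of a family of model maps are computed and spread over the basin.
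\item They are integrated by the Measurable Riemann Mapping Theorem with parameters.
\item The deformed map is shown to lie in the DSM family and to have the original type, by means of \cite[Propositions~3.6 and~3.7]{D}. This gives surjectivity and local inverses of $\Xi$.
\item Global injectivity relies on the connectedness of tongues, which is proved in \cite{D} by another deformation.
\end{enumerate}
None of these steps is needed below. From \cite{BBM} we take the definition of $\Xi$ and, in Section~\ref{conj_sec}, the formula for the model maps.

\section{Uniformization by multiplier and critical angle}\label{unif_sec}

In this section we prove the first part of Theorem~\ref{main_thm}. Fix a tongue $T$ of period $q$ and type $k/(2^q-1)$.

\subsection{The conformal invariant}
We define $\Xi$ on all of $T$, including the line $b=1$:
\[
\Xi=\lambda\,\frac{\kappa(c_1)}{\kappa(c_2)}\quad\text{if }\lambda>0,\qquad\qquad\Xi=0\quad\text{if }\lambda=0.
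\]
Since $\kappa(c_2)=\overline{\kappa(c_1)}\neq0$, we have $|\Xi|=\lambda$. The parameter dependence of $\lambda,\kappa,c_1,c_2$ then shows that $\Xi:T\to\D$ is continuous, and real-analytic on $\Int T$. If $b=1$, then $\Xi=\lambda$. If $b<1$, then $\Xi\notin[0,1)$ by Lemma~\ref{fatou_lem}. Thus
\begin{equation}\label{preimage_eqn}
\Int T=\Xi^{-1}\big(\D\setminus[0,1)\big).
\end{equation}
On $\Int T$, we rescale $\kappa$ from now on by the real factor for which
\begin{equation}\label{normal_eqn}
\kappa(c_1)=e^{i\nu},\qquad\kappa(c_2)=e^{-i\nu},\qquad 0<\nu<\pi.
\end{equation}
This factor is real-analytic in $p$. The number $\nu$ is the \emph{critical angle} of \cite{BBM}, and $\Xi=\lambda e^{2i\nu}$. We also set
\[
K=O\cup\{F^{\circ n}(c_j)+m:\ j=1,2,\ n\geq0,\ m\in\Z\}.
\]
Then $F(K)\subset K$, and $K/\Z$ is a countable compact subset of $B/\Z$.

\subsection{Proof of the uniformization}

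\begin{theorem}\label{unif_thm}
The map $\Xi:\Int T\to\D\setminus[0,1)$ is a real-analytic diffeomorphism.
\end{theorem}

We need one local lemma and one global lemma.

\begin{lem}\label{local_lem}
The differential of $\Xi$ is injective at every point of $\Int T$.
\end{lem}
\begin{proof}
Let a dot denote the derivative along a vector $(\dot a,\dot b)$ with $\dot\Xi=0$, so that $\dot\rho=\dot\nu=0$. We must show that $\dot F=\dot a+\frac{\dot b}{\pi}\sin(2\pi z)$ vanishes. Differentiating $\kappa\circ F=\rho\kappa$ in the parameter and in $z$ gives
\[
\dot\kappa\circ F+(\kappa'\circ F)\,\dot F=\rho\,\dot\kappa,\qquad(\kappa'\circ F)\,F'=\rho\,\kappa'.
\]
Hence the periodic meromorphic function $X=-\dot\kappa/\kappa'$ on $B$ satisfies
\begin{equation}\label{cohom_eqn}
\dot F=X\circ F-F'X.
\end{equation}

\noindent\emph{Step 1: $X$ has no pole on $K$.} We have $|\kappa|=1$ at the critical points of $F$, and $|\kappa|<1$ along their forward images and on $O$. By \eqref{precrit_eqn} and the chain rule, the only zeros of $\kappa'$ on $K$ are therefore the critical points of $F$, and these zeros are simple. Differentiating \eqref{normal_eqn} and using $\kappa'(c_j)=0$, we get $\dot\kappa(c_j)=0$, which cancels them.
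\smallskip

\noindent\emph{Step 2: cutting off and pulling back.} Multiply $X$ by a cutoff function to get a smooth periodic function $Y_0:\C\to\C$ that equals $X$ near $K$ and whose support, modulo $\Z$, is a compact subset of $B/\Z$. Define
\[
Y_{n+1}=\frac{Y_n\circ F-\dot F}{F'}.
\]
By \eqref{cohom_eqn} and $F(K)\subset K$, each $Y_n$ equals $X$ near $K$. In particular, division by $F'$ creates no singularity. Away from the critical points, $1/F'$ and $\dot F/F'$ are bounded. So each $Y_n$ is smooth, periodic and bounded. Since $\dbar(Y_n\circ F)=((\dbar Y_n)\circ F)\,\overline{F'}$, we have
\[
|\dbar Y_n|=|\dbar Y_0|\circ F^{\circ n}.
\]
These functions are uniformly bounded, and they tend to $0$ at \emph{every} point of $\C$. Indeed, an orbit in $B$ approaches $O$, near which $Y_0$ is holomorphic, and an orbit outside $B$ never meets the support of $Y_0$.
\smallskip

\noindent\emph{Step 3: Cauchy's formula.} Let $U$ be a disk around a point of $O$, so small that all $F^{\circ n}(U)$, $n\geq0$, lie in the region where $Y_0=X$. Every $Y_n$ is then holomorphic on $U$, and so equals $X$ there. For $w\in U$ and large $r$, the Cauchy--Pompeiu formula reads
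\[
Y_n(w)=\frac1{2\pi i}\int_{|z|=r}\frac{Y_n(z)}{z-w}\,dz-\frac1\pi\int_{D_r\setminus U}\frac{\dbar Y_n(z)}{z-w}\,dA(z).
\]
Differentiate twice in $w$, and let $r\to\infty$ with $n$ fixed. As $Y_n$ is bounded, the boundary term disappears:
\[
X''(w)=-\frac2\pi\int_{\C\setminus U}\frac{\dbar Y_n(z)}{(z-w)^3}\,dA(z).
\]
The kernel is integrable on $\C\setminus U$, so the right side tends to $0$ as $n\to\infty$ by dominated convergence. Thus $X$ is affine near each point of $O$.

Write $X(z)=\alpha z+\beta$ near $x\in O$. Since $X$ is also affine near $F(x)$, Equation~\eqref{cohom_eqn} shows that
\[
F'X=(2+2b\cos(2\pi z))(\alpha z+\beta)
\]
is a linear combination of $1$, $z$ and $\sin(2\pi z)$. As $b\neq0$, this forces $\alpha=\beta=0$. So $X=0$ near $O$, and $\dot F=0$ by \eqref{cohom_eqn}.
\end{proof}

\begin{lem}\label{global_lem}
The map $\Xi:T\to\D$ is proper and has at most one zero.
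\end{lem}
\begin{proof}
Let $p_n\in T$ have multipliers at most $r<1$, and let $x_n\in\R/\Z$ be the distinguished points. Along a subsequence, $p_n\to p\in\cP$ and $x_n\to x$. Then $f_p^{\circ q}$ fixes $x$ with derivative in $[0,r]$, so $p\in\cH$. Since $T$ is closed in $\cH$, we get $p\in T$. Hence $\{|\Xi|\leq r\}$ is compact.

At a zero of $\Xi$, we have $b=1$ and the distinguished point is $1/2$, so that
\begin{equation}\label{center_eqn}
F_{a,1}^{\circ q}(1/2)-1/2\equiv k\pmod{2^q-1}.
\end{equation}
The left side is continuous and strictly increasing in $a$, and it gains $2^q-1$ when $a$ gains $1$. So \eqref{center_eqn} has exactly one solution $a\in\R/\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unif_thm}]
As $T$ is open in $\cP$, the set $\Int T$ is non-empty. By \eqref{preimage_eqn} and the two lemmas, $\Xi:\Int T\to\D\setminus[0,1)$ is a proper real-analytic local diffeomorphism, hence a covering. The slit disk is simply connected, so each component of $\Int T$ is mapped diffeomorphically onto it, with real-analytic inverse.

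In particular, each component contains a sequence along which $\Xi\to0$. By Lemma~\ref{global_lem}, all components accumulate at the same point $p_*=(a_*,1)\in T$. For small $\varepsilon$, the half-disk $\{|p-p_*|<\varepsilon,\ b<1\}$ is a connected subset of $\Int T$, and it meets every component. So there is only one component.
\end{proof}

\begin{remark}
Since $\Int T$ is dense in $T$, we recover Dezotti's theorem that the tongues are the connected components of $\cH$. Also, every point $k/(2^q-1)$ of exact period $q$ under doubling is the type of a tongue. Indeed, for the solution of \eqref{center_eqn}, the point $1/2$ is fixed by $f^{\circ q}$ and is sent to $k/(2^q-1)$ by the semi-conjugacy, so its period is exactly $q$.
\end{remark}

\section{Parameter dependence of the conjugacies}\label{conj_sec}

We now prove the second part of Theorem~\ref{main_thm}, in the following form.

\begin{theorem}\label{conj_thm}
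Let $p_0\in\Int T$. There are quasiconformal homeomorphisms $\Phi_p$ of $\widehat\C$, $p\in\Int T$, fixing $0,\infty$ and commuting with $w\mapsto1/\overline w$, such that $\Phi_{p_0}=\mathrm{id}$, $\Phi_p\circ g_{p_0}=g_p\circ\Phi_p$ on $\C^*$, and $p\mapsto\Phi_p(w)$ is real-analytic for every $w$.
\end{theorem}

\subsection{The $\lambda$-lemma and density of the basin}

\begin{lem}[$\lambda$-lemma, \cite{MSS}]\label{lambda_lem}
Let $N\subset\C^2$ be a bounded convex domain, $p_0\in N$, and $E$ a dense subset of $\C$. Let $h_p:E\to\C$, $p\in N$, be injections such that $h_{p_0}=\mathrm{id}$ and $p\mapsto h_p(z)$ is holomorphic for each $z\in E$. Then every $h_p$ extends to a quasiconformal homeomorphism of $\C$, and $p\mapsto h_p(z)$ is holomorphic for each $z\in\C$.
\end{lem}

In \cite{MSS} the parameter ranges over a disk. The version above follows by restricting to complex lines through $p_0$, with Montel's theorem giving holomorphy on $N$. The dense set will come from the usual expansion argument.

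\begin{lem}\label{dense_lem}
For $p\in\Int T$, the basin $B$ is dense in $\C$.
\end{lem}
\begin{proof}
Let $W=\C\setminus K$. Both $W$ and $F^{-1}(W)\subset W$ are domains, as their complements are closed and countable. They are distinct: $K\cap\R=O$ by \eqref{normal_eqn}, whereas the cycle has $2q$ preimages on the circle. By Lemma~\ref{square_lem}(2), $F:F^{-1}(W)\to W$ is a covering. By the Schwarz--Pick lemma, $\|DF\|>1$ in the hyperbolic metric of $W$ at every point of the closed invariant set $J=\C\setminus B$.

The two ends of the cylinder are punctures of $W/\Z$, so on $J$ the density of this metric is comparable to $1/(1+|y|)$, where $y=\im z$. As $|y|\to\infty$, we have $|F'|\asymp e^{2\pi|y|}$ and $|\im F|=O(e^{2\pi|y|})$, so $\|DF\|\to\infty$ on $J$. By periodicity, $\inf_J\|DF\|>1$. If $J$ contained a disk, then all $F^{\circ n}$ would map it into $W$, and the Schwarz--Pick lemma would bound $\|DF^{\circ n}\|$ at its center, a contradiction.
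\end{proof}

\subsection{Moving the basin}

\begin{proof}[Proof of Theorem~\ref{conj_thm}]
By Theorem~\ref{unif_thm}, we may identify $p\in\Int T$ with $(\lambda,\nu)\in(0,1)\times(0,\pi)$, and lift $a$ to a real-valued analytic function of $p$. The subscript $0$ will refer to $p_0$.

Let $L\subset\Int T$ be a closed rectangle containing $p_0$, and let $N$ be its $\delta$-neighborhood in $\C^2$. For small $\delta$, the quantities $a,b,\rho,c_1,c_2$ and the points of $O$ continue holomorphically to a neighborhood of $\overline N$, on which $\re b>0$, $0<|\rho|<1$, and the cycle attracts $c_1,c_2$. The function $\kappa_p$ on the basin $B_p$, normalized by $\kappa_p(c_1)=e^{i\nu}$, is holomorphic in $(p,z)$, and $\kappa_p(c_2)=e^{-i\nu}$ by the identity theorem. By \eqref{precrit_eqn}, every critical value of $\kappa_p$ has the form $\rho^{n}e^{\pm i\nu}$ with $n\in\Z$.
\smallskip

\noindent\emph{Step 1: the model maps.} Let $\ell_p:\R\to\C$ be the odd function with $\ell_p(\theta+2\pi)=\ell_p(\theta)+2\pi$ that sends $0,\nu_0,\pi$ to $0,\nu,\pi$ and is affine in between. Define $\chi_p:\C^*\to\C^*$ by
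\[
\chi_p(\rho_0^{\,s}e^{i\theta})=\rho^{s}e^{i\ell_p(\theta)},\qquad s,\theta\in\R.
\]
For real $p$, these are the model maps of \cite{BBM}. They are holomorphic in $p$, and satisfy $\chi_{p_0}=\mathrm{id}$, $\chi_p(\rho_0w)=\rho\,\chi_p(w)$ and $\chi_p(e^{\pm i\nu_0})=e^{\pm i\nu}$. They are also injective if $\delta$ is small. Indeed, the lift
\[
s\log\rho_0+i\theta\mapsto s\log\rho+i\ell_p(\theta)
\]
commutes with translation by $2\pi i$ and is uniformly bi-Lipschitz for $p\in L$, and changing $p$ by less than $\delta$ adds a map of Lipschitz constant $O(\delta)$.
\smallskip

\noindent\emph{Step 2: an equation with simple roots.} Let $E$ be the set of $z\in B_0$ such that $\kappa_0(z)$ is neither $0$ nor of the form $\rho_0^ne^{\pm i\nu_0}$, $n\in\Z$. It is invariant under $F_0$, integer translations and complex conjugation. It omits only countably many points of $B_0$, so it is dense in $\C$ by Lemma~\ref{dense_lem}. For $z\in E$, consider the equation
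\begin{equation}\label{motion_eqn}
\kappa_p(\zeta)=\chi_p(\kappa_0(z)),\qquad\zeta\in B_p.
\end{equation}
Since $\chi_p$ is injective, the right side is never a critical value of $\kappa_p$. So all roots are simple, and we have \emph{uniqueness}: two continuous solutions $\zeta(p)$ on a connected set of parameters coincide if they agree at one parameter.

We claim that \eqref{motion_eqn} has a holomorphic solution $\zeta=h_p(z)$ on $N$ with $h_{p_0}(z)=z$. If $z$ is close enough to a point $x$ of the lifted cycle, the right side is uniformly small on $N$, and we apply to it the local inverse $\psi_{x(p)}$ of $\kappa_p$. Every orbit in $E$ comes this close, so it suffices to deduce the claim for $z$ from the claim for $F_0(z)$. Any root of
\[
F_p(\zeta)=h_p(F_0(z))
\]
solves \eqref{motion_eqn}, so it is not a critical point of $F_p$, by \eqref{precrit_eqn}. By Lemma~\ref{square_lem}(1), a continuously varying root stays bounded as $p$ runs along a compact path in $N$. The implicit function theorem therefore continues the root $\zeta=z$ at $p_0$ along every path. As $N$ is simply connected, the claim follows.
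\smallskip

\noindent\emph{Step 3: conclusion.} If $h_p(z)=h_p(z')$ for some $p$, then $\kappa_0(z)=\kappa_0(z')$, so the two solutions satisfy the same equation, and $z=z'$ by uniqueness. Uniqueness also gives
\[
h_p\circ F_0=F_p\circ h_p,\qquad h_p(z+1)=h_p(z)+1,
\]
and, for real $p$, $h_p(\overline z)=\overline{h_p(z)}$. By Lemma~\ref{lambda_lem}, the maps $h_p$ extend to quasiconformal homeomorphisms of $\C$ depending holomorphically on $p\in N$, and these identities persist by continuity. For real $p$, uniqueness shows that $h_p$ does not depend on $L$ or $\delta$. So $p\mapsto h_p(z)$ is defined and real-analytic on all of $\Int T$. The required maps are
\[
\Phi_p(e^{2\pi iz})=e^{2\pi i h_p(z)},\qquad\Phi_p(0)=0,\quad\Phi_p(\infty)=\infty.\qedhere
\]
\end{proof}

\end{document}
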